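\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\itm}[1]{\medskip\noindent{\bf #1}}

\title{\bf SUCCESSIVE GENERALIZED PROJECTIONS IN BANACH SPACES:\\
A CRITERION OF CONVERGENCE AND DIVERGENCE FOR TWO SUBSPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Projecting in turn onto several closed convex sets is a basic way of finding
their common point. In Hilbert space this method converges weakly \cite{breg},
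and it converges in norm if the sets are linear subspaces \cite{vn,hal}. For
general convex sets norm convergence can fail \cite{hun} (see \cite{bt} for
recent simpler examples).

Alber \cite{alb} carried the method over to uniformly convex and uniformly
smooth Banach spaces by means of generalized projections. He showed that the
iterates have a weak cluster point in the intersection of the sets, and that
they converge weakly if the duality mapping is weakly sequentially continuous.
This hypothesis holds in $l^p$ for a suitable gauge, but it excludes $L^p$ and
$W^p_m$ for $p\ne2$. The later theorems of Reich \cite{rei} and of Bauschke,
Borwein and Combettes \cite{bbc} treat more general distances and operators.
They require either weak continuity of the gradient or a condition which
separates weak cluster points by means of the gradient.

For subspaces the method is dual to the alternating algorithm, that is, to the
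iteration of $(I-P_{M_1})(I-P_{M_2})$, where $P_M$ is the metric projection.
Stiles \cite{sti} conjectured in 1965 that this algorithm converges in every
uniformly convex and uniformly smooth space. Deutsch \cite{deu} proved this when
$M_1+M_2$ is closed, and asked whether closedness is needed. Pinkus \cite{pin}
extended his theorem to several subspaces. Bargetz and Medjic \cite{bm} obtained
rates of convergence; they describe this history and record the question as open.

Thus there are two problems:
\begin{itemize}
\item find the spaces in which successive generalized projections onto convex
sets always converge weakly;
\item decide whether the method always converges for linear subspaces.
\end{itemize}

We solve both. Weak convergence holds for all families of convex sets
{\it if and only if} the limit of $\|z+g_n\|$, for a weakly null sequence $g_n$,
depends only on $z$ and on the limit of $\|g_n\|$ (Theorem \ref{main}). This
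condition is strictly weaker than the hypothesis of \cite{alb}. The second
problem has a negative answer for every $p\ne2$, $1<p<\infty$. For two closed
subspaces the method can fail to converge in norm in $l^p$, and it can fail to
converge even weakly in $L^p$ and $W^p_m$. In particular, Stiles' conjecture is
false in each of these spaces $l^p$ and $L^p$ (Theorem \ref{classical}).

In Section 2 we recall the properties of generalized projections. In Section 3
we state the criterion and prove its sufficiency. In Section 4 we describe a
chain of cones which guides a sequence along a prescribed route. This chain is
realized by a hyperplane and one cone in Section 5, which gives the necessity,
and by two subspaces in Section 6. Section 7 contains the applications to the
classical spaces and to the alternating algorithm.

\section{Generalized Projections. Common Points of Convex Sets}

Throughout, $B$ is a real uniformly convex and uniformly smooth Banach space.
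Fix a gauge exponent $1<p<\infty$ and let $1/p+1/p'=1$. Let $J:B\to B^*$ be the
gradient of $\|x\|^p/p$, and put
$$V(x,\xi)=\frac{\|x\|^p}{p'}-\la Jx,\xi\ra+\frac{\|\xi\|^p}{p}
=\frac{\|\xi\|^p-\|x\|^p}{p}-\la Jx,\xi-x\ra .$$
This is the functional $V_3$ of \cite{alb}. For $p=2$ the mapping $J$ is the
normalized duality mapping and $2V$ is the functional $V_2$ of that paper.
The generalized projection $\hat x=\Pi_\Omega x$ onto a nonempty closed convex
set $\Omega$ is the minimizer of $V(x,\cdot)$ on $\Omega$. We use the following
known properties \cite{alb,xr,bm}.

\itm{2.a.} $J$ is uniformly continuous on bounded sets, and $V\ge0$. For bounded
sequences, $V(x_n,\xi_n)\to0$ if and only if $\|x_n-\xi_n\|\to0$. Moreover,
$$\vartheta(t):=\sup\{V(x,\xi):\|x\|\le4,\ \|x-\xi\|\le t\}=o(t),\qquad t\to0 .$$

\itm{2.b.} $\la Jx-J\hat x,\hat x-\xi\ra\ge0$ for $\xi\in\Omega$. Hence, if
$\Omega$ is a cone, then $\la J\hat x-Jx,z\ra\ge0$ for $z\in\Omega$, with
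equality when $\pm z\in\Omega$.

\itm{2.c.} $V(\hat x,\xi)+V(x,\hat x)\le V(x,\xi)$ for $\xi\in\Omega$. In
particular, $V(x,\hat x)\le(\|x\|^p-\|\hat x\|^p)/p'$ if $0\in\Omega$.

\itm{2.d.} $V(x,\xi)-V(y,\xi)=(\|x\|^p-\|y\|^p)/p'-\la Jx-Jy,\xi\ra$ is an
affine function of $\xi$.

\itm{2.e.} We say that $B$ is {\it of power type} $(q,r)$, where
$1<r\le2\le q<\infty$, if its moduli of convexity and smoothness satisfy
$\delta_B(t)\ge C^{-1}t^q$ and $\rho_B(t)\le Ct^r$. Increasing $q$ and decreasing
$r$, we may suppose $r\le p\le q$. Then on each bounded set
\begin{equation}\label{power}
C^{-1}\|x-\xi\|^q\le V(x,\xi)\le C\|x-\xi\|^r,\qquad
\|Jx-J\xi\|\le C\|x-\xi\|^{r-1}.
\end{equation}

Let $\Omega_1,\dots,\Omega_m$ be closed convex sets with
$\Omega_*=\bigcap\Omega_i\ne\emptyset$. The method of successive generalized
projections is
\begin{equation}\label{method}
x_{n+1}=\Pi_{\Omega_1}\Pi_{\Omega_2}\cdots\Pi_{\Omega_m}x_n,\qquad x_0\in B .
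\end{equation}
By 2.c, $V(x_n,\xi)$ is nonincreasing for every $\xi\in\Omega_*$, and so $x_n$ is
bounded. By 2.a and 2.c, the displacements made by the individual projections
tend to zero. Therefore all weak cluster points of $x_n$ lie in $\Omega_*$.
This much is proved in \cite[Section 7]{alb}.

The next identity will serve in both directions of the criterion. For
$\beta\ge0$ it shows that a point $y$ of a half-plane is determined by the values
of $V(y,\cdot)$ on the boundary line.

\begin{lem}\label{half}
Let $y=\xi+g$, $y'=\xi'+\beta g$ and $A=V(y,\cdot)-V(y',\cdot)$. Then
$$V(y,y')+\beta V(y',y)=A(\xi')-\beta A(\xi).$$
\end{lem}
\pf Since $A$ is affine, $A(y')-A(\xi')=\beta(A(y)-A(\xi))$. Here
$A(y')=V(y,y')$ and $A(y)=-V(y',y)$. \epf

\section{Asymptotically Isotropic Spaces. Criterion of Weak Convergence}

\begin{de}
The space $B$ is called asymptotically isotropic if
$$\|z+g_n\|-\|z+g'_n\|\to0\qquad\forall z\in B$$
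whenever $g_n$ and $g'_n$ are weakly null and $\lim\|g_n\|=\lim\|g'_n\|$.
\end{de}

Conditions of this kind go back to Kalton \cite{kal} and to Kalton and Werner
\cite{kw}; compare their properties $(M)$ and $(m_p)$. We claim no novelty for
the condition itself.

\begin{thm}\label{main}
For every gauge exponent the following assertions are equivalent.

1) $B$ is asymptotically isotropic.

2) For all closed convex sets $\Omega_1,\dots,\Omega_m$ with a common point and
all $x_0\in B$, the sequence (\ref{method}) converges weakly to a point of
$\Omega_*$.

3) The sequence (\ref{method}) converges weakly whenever $m=2$, $\Omega_1$ is a
closed hyperplane through the origin and $\Omega_2$ is a closed convex cone.
\end{thm}

Clearly 2) implies 3). The implication from 3) to 1) is completed in Section 5.

\medskip\noindent{\bf Proof that 1) implies 2).}
Let $\xi$ and $\xi'$ be weak cluster points of $x_n$. Choose subsequences
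$x_{n_k}=\xi+g_k$ and $x_{n'_k}=\xi'+g'_k$ with $g_k,g'_k$ weakly null,
$\|g_k\|\to t$ and $\|g'_k\|\to t'$. By symmetry we may assume that $t'=\beta t$
with $0\le\beta\le1$. Put $y'_k=\xi'+\beta g_k$. By 1),
$$\|y'_k+z\|-\|x_{n'_k}+z\|\to0\qquad\forall z\in B .$$
For fixed $z$ we have $(\|y+sz\|^p-\|y\|^p)/p=s\la Jy,z\ra+o(s)$ as $s\to0$,
uniformly for bounded $y$. Hence $\la Jy'_k-Jx_{n'_k},z\ra\to0$, and by 2.d,
$V(y'_k,z)-V(x_{n'_k},z)\to0$ for every $z$.

The sequences $V(x_n,\xi)$ and $V(x_n,\xi')$ converge. Therefore
$V(x_{n_k},z)-V(y'_k,z)\to0$ for $z=\xi$ and for $z=\xi'$. Lemma \ref{half}
gives $V(x_{n_k},y'_k)\to0$. So $\|x_{n_k}-y'_k\|\to0$, and the weak limits $\xi$
and $\xi'$ coincide. \epf

\begin{re}\rm
The proof applies to any bounded sequence such that $V(x_n,\xi)$ converges for
each of its weak cluster points $\xi$.
\end{re}

\begin{re}\label{weaker}\rm
Suppose that the duality mapping $J^\mu$ with some gauge $\mu$ is weakly
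sequentially continuous. Let $\Psi(t)=\int_0^t\mu$. If $g_n$ is weakly null and
$\|g_n\|\to t$, we have the well-known relation
\begin{equation}\label{lim}
\Psi(\|z+g_n\|)=\Psi(\|g_n\|)+\int_0^1\la J^\mu(g_n+sz),z\ra\,ds
\to\Psi(t)+\Psi(\|z\|).
\end{equation}
So the hypothesis of \cite{alb} implies 1). The converse is false. In
$\R\oplus_2l^p$, $p\neq2$, the limit of $\|(s,v)+g_n\|^2$ is
$s^2+(\|v\|^p+t^p)^{2/p}$. This space is asymptotically isotropic, but the limit
is not a function of $\|(s,v)\|$ and $t$, so (\ref{lim}) fails for every gauge.
On the other hand, $l^2\oplus_pl^2$, $p\ne2$, is not asymptotically isotropic,
although it is isomorphic to Hilbert space and satisfies Opial's condition.
\end{re}

We now put the failure of isotropy in a form suitable for constructions.

\begin{de}
A sequence $w_b=\alpha_bg_0+g_b$, $b\ge1$, with $\alpha_b\in\R$, is called
admissible if $\|g_0\|=1$, $g_b\to0$ weakly, $\inf\|g_b\|>0$, and
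$$\|w_b\|\to1,\qquad \la Jw_b,g_0\ra\to\sigma\in(-1,1).$$
A sequence $x_n$ is said to $\eta$-follow $w_b$ if
$\|x_{n_j}-w_{b_j}\|\le\eta$ for some strictly increasing sequences $n_j$ and
$b_j$, with infinitely many $b_j$ even and infinitely many odd.
\end{de}

\begin{lem}\label{fail}
If $B$ is not asymptotically isotropic, then it contains an admissible sequence
in which $\alpha_b$ takes one value for odd $b$ and a different value for even
$b$. For small $\eta$, no sequence which $\eta$-follows it converges weakly.
\end{lem}

\pf Passing to subsequences, we find a unit vector $g_0$ and weakly null
sequences $h^1_n,h^2_n$ with norms tending to $1$, such that the limits
$$F_i(\alpha,\beta)=\lim_n\|\alpha g_0+\beta h^i_n\|,\qquad i=1,2,$$
exist on $\R^2$ and differ at a point with $\beta>0$. We have
$F_i(\alpha,\beta)\ge|\alpha|=F_i(\alpha,0)$ and $F_i(0,\beta)=|\beta|$. Thus
$F_i$ is a norm, and it inherits uniform convexity and smoothness from $B$.
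It follows that $\partial_\beta F_i>0$ for $\beta>0$. The upper half of the unit
circle of $F_i$ is therefore the graph of a positive $C^1$ function $\Phi_i$ on
$(-1,1)$, with $\Phi_i(0)=1$ and $\Phi_i(\alpha)\to0$ as $\alpha\to\pm1$.
Also $\Phi_1\ne\Phi_2$. By uniform smoothness,
$$\sigma_i(\alpha):=(\partial_\alpha F_i)(\alpha,\Phi_i(\alpha))
=\lim_n\la J(\alpha g_0+\Phi_i(\alpha)h^i_n),g_0\ra .$$
The function $\sigma_i$ is continuous and tends to $\pm1$ as $\alpha\to\pm1$.
By strict convexity, $|\sigma_i|<1$.

Euler's identity gives $\alpha\sigma_i+\Phi_i\partial_\beta F_i=1$, and
differentiation along the circle gives $\sigma_i+\Phi_i'\partial_\beta F_i=0$.
Hence
$$(\log\Phi_i)'=-\sigma_i/(1-\alpha\sigma_i).$$
Since $\Phi_1\ne\Phi_2$, there is $\alpha$ with
$\sigma_1(\alpha)\ne\sigma_2(\alpha)$. Choose $\tilde\alpha$ with
$\sigma_2(\tilde\alpha)=\sigma_1(\alpha)$; then $\tilde\alpha\ne\alpha$. Put
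$w_b=\alpha g_0+\Phi_1(\alpha)h^1_b$ for odd $b$, and
$w_b=\tilde\alpha g_0+\Phi_2(\tilde\alpha)h^2_b$ for even $b$.
A weak limit of a sequence which $\eta$-follows $w_b$ lies within $\eta$ of both
$\alpha g_0$ and $\tilde\alpha g_0$. This is impossible if
$2\eta<|\alpha-\tilde\alpha|$. \epf

\section{Admissible Sequences and Guiding Cones}

A vector can be turned through many small angles with almost no loss of norm.
This idea underlies the Hilbert space examples of Hundal \cite{hun}, Paszkiewicz
\cite{pas}, and Kopeck\'a and M\"uller \cite{km}. We combine it with the
conservation of $\la Jx,g_0\ra$ and with Lemma \ref{half}. First we need an
estimate for tails.

\begin{lem}\label{tail}
There is a nondecreasing function $\omega$, depending only on $B$ and $p$, with
$\omega(\varepsilon)\ge\varepsilon$, $\omega(+0)=0$ and the following property.
Let $0<\varepsilon\le1$, and let $S$ be a linear projection in a closed subspace
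$Y$ with $\|S\|\le1+\varepsilon$. Let $w\in SY$, $y\in Y$ and $v\in B$ satisfy
$\|w\|\le2$, $\|v\|\le3$, $\|v-y\|\le\varepsilon$ and
$$|\la Jv-Jw,f\ra|\le\varepsilon\|f\|\qquad\forall f\in\ker S .$$
Then $\|v-Sy\|\le\omega(\varepsilon)$. If (\ref{power}) holds, one can take
$\omega(\varepsilon)=C\varepsilon^\gamma$ on $(0,1]$, with $\gamma>0$.
\end{lem}

\pf For a unit vector $f\in\ker S$ and $t>0$ we have
$\|w\|\le(1+\varepsilon)\|w-tf\|$. Hence
$$t\la Jw,f\ra=(\|w\|^p-\|w-tf\|^p)/p+V(w,w-tf)\le C\varepsilon+\vartheta(t).$$
Take $t=\sqrt\varepsilon$. We see that the norm of $Jw$ on $\ker S$ tends to zero
with $\varepsilon$, uniformly in the data. The same follows for $Jv$, and by 2.a
for $Jy$. So
$$V(y,Sy)=(\|Sy\|^p-\|y\|^p)/p+\la Jy,y-Sy\ra\le C\varepsilon+\la Jy,y-Sy\ra$$
tends to zero uniformly, and so does $\|y-Sy\|$. Under (\ref{power}) each of these
bounds is a constant times a positive power of $\varepsilon$. \epf

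Fix an admissible sequence. After discarding finitely many terms we have
$\|w_b\|\le2$, $|\alpha_b|\le2$ and $\|g_b\|\le4$. Let $\kappa_b\in(0,1]$,
$b\ge0$, be numbers to be chosen below. We use Mazur's selection of basic
sequences (see \cite[Section 1.a]{lt}): if $F$ is finite-dimensional and
$\delta>0$, then for all large $b$ one has $\|f\|\le(1+\delta)\|f+tg_b\|$ for all
$f\in F$, $t\in\R$. It allows us to pass to a subsequence, with indices
alternately odd and even, such that after renumbering $g_0,g_1,g_2,\dots$ is a
basis of its closed span $Y$ and
$$\|S_b\|\le1+\kappa_b .$$
Here $S_b$ is the basis projection of $Y$ onto the span of $g_0,\dots,g_b$. The
coefficient functionals $g_b^*$ are bounded by a constant which does not depend
on the $\kappa_b$.

Let $L_1\le L_2\le\dots$ be positive integers tending to infinity. Put $k_1=0$ and
$k_{b+1}=k_b+L_b$. For $k_b<k\le k_{b+1}$ define
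$$b(k)=b,\qquad t_k=(k-k_b)/L_b,\qquad u_k=(1-t_k)g_b+t_kg_{b+1}.$$
Thus $u_{k_b}=g_b$ for $b\ge2$, and $b(k)\le k$. We shall use one of the two
families
\begin{align}
W_k&=\R g_0+\R_+u_k+\R_+g_{b(k)+1},\label{wedge}\\
W_k&=\R g_0+\R u_k .\label{plane}
\end{align}
In either case we define the closed convex cones
$$K_k=W_k+\ker S_{b(k)+1}\subset Y .$$
Each $z\in W_{k-1}$ with $\|z\|\le4$ lies within $C_0/L_{b(k)}$ of $W_k$, where
$C_0$ does not depend on the $L_b$ or the $\kappa_b$. Indeed, it suffices to
replace $u_{k-1}$ by $u_k$ in the representation of $z$: the coefficient is
bounded, and $\|u_k-u_{k-1}\|\le8/L_{b(k)}$.

Now we fix the parameters. By 2.a we can choose the $L_b$ so that
\begin{equation}\label{sum}
\sum_bL_b\,\vartheta\big((C_0+1)/L_b\big)<\infty .
\end{equation}
If (\ref{power}) holds, we take $L_b=b^\nu$ with an integer $\nu>1/(r-1)$. Then we
take $\kappa_0=1$ and choose $\kappa_b$ with $\omega(\kappa_b)\le1/L_b$.
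Positive numbers $\varepsilon_k$ will be called {\it tolerances} if
$\sum\varepsilon_k<\infty$ and $\omega(\varepsilon_k)\le1/L_{b(k)+1}$ for all
large $k$.

\begin{lem}\label{guide}
Let tolerances $\varepsilon_k$ and $\eta>0$ be given. For every sufficiently large
$b_*$ the following holds with $k_*=k_{b_*}$ and $w_*=w_{b_*}$. Suppose that
points $v_k\in B$, $k\ge k_*$, satisfy $\|v_{k_*}-w_*\|\le\varepsilon_{k_*}$ and,
for $k>k_*$,

(a) $\|v_k\|\le\|v_{k-1}\|$ and $\la Jv_k,g_0\ra=\la Jw_*,g_0\ra$;

(b) $\dist(v_k,K_k)\le\varepsilon_k$;

(c) $\la Jv_k-Jv_{k-1},z\ra\ge-\varepsilon_k\|z\|$ for $z\in K_k$;

(d) $|\la Jv_k-Jw_*,f\ra|\le\varepsilon_k\|f\|$ for $f\in\ker S_{b(k)+1}$.

\noindent Then $\|v_{k_b}-w_b\|\le\eta$ for all $b\ge b_*$.
\end{lem}

\pf Here $o(1)$ denotes a quantity which tends to zero as $b_*\to\infty$, uniformly
in $k$ and in the choice of the $v_k$. We may assume that all $\|v_k\|\le3$.
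Apply Lemma \ref{tail} with $S=S_{b(k)+1}$ and
$\varepsilon=\max\{\varepsilon_k,\kappa_{b(k)+1}\}$. By (b) and (d) we get points
$$y_k\in W_k,\qquad \|v_k-y_k\|\le1/L_{b(k)+1}.$$
For $k=k_*$ we take $y_k=w_*$. So for $k>k_*$ there is $z\in W_k$ with
$\|z-v_{k-1}\|\le(C_0+1)/L_{b(k)}$. By 2.d and (c),
$$V(v_k,z)+\frac{\|v_{k-1}\|^p-\|v_k\|^p}{p'}
=V(v_{k-1},z)-\la Jv_k-Jv_{k-1},z\ra
\le\vartheta\Big(\frac{C_0+1}{L_{b(k)}}\Big)+C\varepsilon_k .$$
Both terms on the left are nonnegative. By (\ref{sum}), the sum of the right-hand
sides over $k>k_*$ is $o(1)$. Together with (a) and 2.a this gives
\begin{equation}\label{three}
\|y_k\|=1+o(1),\qquad\la Jy_k,g_0\ra=\sigma+o(1),\qquad\|y_k-y_{k-1}\|=o(1).
\end{equation}

We claim that $y_{k_b}=\alpha g_0+\beta g_b$ with $\beta\ge0$. For the family
(\ref{wedge}) this is the definition of $W_{k_b}$. For the family (\ref{plane}),
let $\beta_k$ be the coefficient of $u_k$ in $y_k$. The functional
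$g^*_{b(k)}+g^*_{b(k)+1}$ takes the value $\beta_k-\beta_{k-1}$ on $y_k-y_{k-1}$,
so this difference is $o(1)$. The numbers $|\beta_k|$ have a positive lower bound
independent of large $b_*$. Otherwise some $y_k$ would approach $\pm g_0$, and
(\ref{three}) would give $|\sigma|=1$. Since $\beta_{k_*}=1$, all $\beta_k$ are
positive, and the claim follows.

The coefficients $\alpha,\beta$ are uniformly bounded. By (\ref{three}), 2.d and
admissibility, the function $A=V(w_b,\cdot)-V(y_{k_b},\cdot)$ is $o(1)$ on bounded
parts of $\R g_0$. Lemma \ref{half} gives
$$V(w_b,y_{k_b})\le A(\alpha g_0)-\beta A(\alpha_bg_0)=o(1).$$
Hence $\|w_b-v_{k_b}\|=o(1)$. \epf

\section{A Hyperplane and a Cone. Necessity of the Criterion}

\begin{thm}\label{cone}
For every admissible sequence in $B$ and every $\eta>0$ there are a closed
hyperplane $H\ni0$, a closed convex cone $Q$ and a point $x_0$ such that
$x_n=(\Pi_H\Pi_Q)^nx_0$ $\eta$-follows this sequence.
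\end{thm}

\pf We use the family (\ref{wedge}), for which $K_{k+1}\subset K_k$. Fix tolerances
and take $b_*\ge2$ as in Lemma \ref{guide}. Let $H$ be the kernel of a continuous
extension of $g_1^*$ to $B$. It contains $x_0:=w_*$ and all $K_k$ with $k>k_*$.
For a nonincreasing sequence $\lambda_j>0$ define the closed convex cones
$$Q_k=\Big\{h+tg_1:\ h\in H,\ t\ge\max_{k_*<j\le k}\lambda_j\dist(h,K_j)\Big\},
\qquad Q=\bigcap_{k>k_*}Q_k .$$
Then $Q_k\cap H=K_k$ and $\R g_0\subset Q\cap H$. Put
$x^k_n=(\Pi_H\Pi_{Q_k})^nx_0$. By 2.b,
\begin{equation}\label{mono}
\la Jx^k_{n'}-Jx^k_n,z\ra\ge0,\qquad n\le n',\quad z\in K_k .
\end{equation}
Write $\Pi_{Q_k}x^k_n=h_n+s_ng_1$ with $h_n\in H$. The displacements tend to zero
and $x^k_n\in H$, so $s_n\to0$ and $h_n-x^k_n\to0$. Since
$\dist(h_n,K_k)\le s_n/\lambda_k$, we obtain
\begin{equation}\label{near}
\dist(x^k_n,K_k)\to0,\qquad n\to\infty .
\end{equation}

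Next we compare $Q$ with $Q_k$ (cf.\ the stability theorem in
\cite[Section 7]{alb}). Let $\|x\|,\|x'\|\le2$, $\xi=\Pi_{Q_k}x$ and
$\xi'=\Pi_Qx'$. Since $\dist(h,K_j)\le\|h\|$, there is $\xi''\in Q$ with
$\|\xi''-\xi\|\le C\lambda_{k+1}$. By 2.c and the minimality of $\xi'$,
$$V(\xi,\xi')\le V(x,\xi')-V(x,\xi)
\le[V(x,\xi')-V(x',\xi')]+[V(x',\xi'')-V(x,\xi)].$$
So $\|\xi-\xi'\|\to0$ as $\|x-x'\|+\lambda_{k+1}\to0$, uniformly in $x,x'$ and in
the later $\lambda_j$. The same argument shows that $\Pi_H$ is uniformly
continuous on bounded sets. Consequently, for each $n$ we have $x_n\to x^k_n$ as
$\lambda_{k+1}\to0$, uniformly in the later $\lambda_j$.

Put $n_{k_*}=0$ and $\lambda_{k_*+1}=1$. When $\lambda_k$ has been chosen, use
(\ref{near}) to select $n_k>n_{k-1}$ with $\dist(x^k_{n_k},K_k)\le\varepsilon_k/2$.
Then take $\lambda_{k+1}\le\lambda_k$ so small that, whatever the later choices,
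$$\|x_n-x^k_n\|+\|Jx_n-Jx^k_n\|\le\varepsilon_k/2,\qquad n\le n_k .$$
The points $v_k=x_{n_k}$ satisfy (b) by construction, and (a) by 2.b and 2.c.
Conditions (c) and (d) follow from (\ref{mono}), because $K_k$ contains the
subspace $\ker S_{b(k)+1}$. It remains to apply Lemma \ref{guide}. \epf

Lemma \ref{fail} and Theorem \ref{cone} show that 3) implies 1).
Theorem \ref{main} is proved.

\begin{co}
The method (\ref{method}) converges in norm for all families of sets and all
initial points if and only if $B$ is finite-dimensional.
\end{co}
\pf In finite dimension use Theorem \ref{main}. Otherwise take a unit vector $g_0$
and a normalized weakly null sequence $w_b=g_b$ for which $\la Jg_b,g_0\ra$ has a
limit $\sigma$. Uniform convexity gives $|\sigma|<1$. Apply Theorem \ref{cone} with
$\eta=1/4$. A norm limit of $x_n$ would have norm at most $1/4$ and at least
$3/4$. \epf

\section{Successive Projections onto Two Subspaces}

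\begin{thm}\label{linear}
Let $p\ne2$ and $B=B_0\oplus_pl^p$, where $B_0$ is of power type, and let the gauge
exponent be $p$. For every admissible sequence in $B_0$ and every $\eta>0$ there
are closed linear subspaces $M_1,M_2\subset B$ and a point $x_0$ such that
$x_n=(\Pi_{M_1}\Pi_{M_2})^nx_0$ $\eta$-follows this sequence.
\end{thm}

The mechanism is as follows. Suppose that a pair of coordinates equals
$(a+d,a-d)$ on $M_1$ and $(a-d,a+d)$ on $M_2$, where $d$ is a linear function of
the $B_0$-component and $|d|\ll a$. The projections push $d$ towards zero at a
rate proportional to $a^{p-2}$. Since $p\ne2$, the constraint $d=0$ can be switched
off by changing $a$. We make $a$ a combination of small auxiliary coordinates
which decay geometrically and serve as clocks.

\medskip
\pf The mapping $J$ acts separately on $B_0$ and on each coordinate of $l^p$, where
it equals $\varphi(t)=|t|^{p-2}t$. The functional $V$ is the sum of the
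corresponding terms. In particular, (\ref{power}) holds in $B$. We use Section 4
with $L_b=b^\nu$ and the family (\ref{plane}), so that the $K_k$ are subspaces.

Below, $b_*$ is large and $j,k>k_*$. The letters $C,\gamma$ denote positive
constants which do not depend on $b_*,j,k,n$ and may change from line to line.
The sign $\asymp$ means equality up to such constants.

\itm{Step 1. Constraints.} For $b=b(k)$ define $A_k:Y\to\R^b$ by
$$A_ky=\big(g_1^*(y),\dots,g^*_{b-1}(y),\ t_kg_b^*(y)-(1-t_k)g^*_{b+1}(y)\big).$$
Then $\ker A_k=K_k$, and $A_k$ maps $g_1,\dots,g_{b-1},g_b-g_{b+1}$ to the unit
vectors. With the maximum norm on $\R^b$ we therefore have
\begin{equation}\label{A}
|A_ky|\le C\|y\|,\qquad\dist(y,K_k)\le Ck|A_ky| .
\end{equation}
Call $j$ {\it old} for $k$ if $b(j)\le b(k)-2$. In this case $A_j$ vanishes on
$K_k$. If $j\le k$ is not old, then
\begin{equation}\label{local}
k-j\le2b(k)^\nu=o(k),
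\end{equation}
because $k\asymp b(k)^{\nu+1}$.

\itm{Step 2. Time scales.} Fix an integer $\mu$ with $\mu|p-2|\ge2$, and put
$$T_k=e^{k^2},\qquad\tau_k=T_k^{-1/(20p)},\qquad
T_k^+=T_k\tau_k^{-1/\mu}\le T_k^2 .$$
Define
$$f_k(n)=\begin{cases}
e^{-n/T_k}+\tau_ke^{-n/T_k^+},&p>2,\\[1mm]
e^{-n/T_k^+}\big(\tau_k+(1-e^{-n/T_k^+})^\mu\big),&p<2.
\end{cases}$$
In both cases $f_k(n)=\sum_i\pi_{ki}e^{-\lambda_{ki}n}$, with at most $\mu+1$ terms,
$|\pi_{ki}|\le C$ and $1/T_k^+\le\lambda_{ki}\le1$. We have $f_k(n)\asymp f_k(0)$
for $n\le T_k$. Moreover,
\begin{equation}\label{profile}
\tau_k/3\le f_k(n)\le2,\qquad
\Big(\frac{f_k(n)}{f_k(0)}\Big)^{p-2}\le C\min\Big\{1,\frac{T_k^2}{n^2}\Big\},
\qquad0\le n\le T_k^+ .
\end{equation}
For $p>2$ the last inequality follows from $\tau_k^{p-2}\le(T_k/T_k^+)^2$.
For $p<2$ it follows from $f_k(n)\asymp\tau_k(1+(n/T_k)^\mu)$.

Define positive numbers $\bar a_k$, $\chi_k$ and $\theta_{ki}$ by
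\begin{equation}\label{param}
\bar a_k=\tau_k^2e^{-k}f_k(0),\qquad
\chi_k^2\,\bar a_k^{\,p-2}=\frac{e^{k/2}}{T_k},\qquad
\frac{1-\theta_{ki}^p}{1+\theta_{ki}^p}=e^{-(p-1)\lambda_{ki}} .
\end{equation}
For large $k$ we have $\tau_k^4\le\bar a_k\le1$, and so
$\chi_k^2\le e^{k/2}\tau_k^{16p}$. Also $\theta_{ki}^p\asymp\lambda_{ki}$. Hence
\begin{equation}\label{sizes}
\chi_k\le\tau_k^5,\qquad C^{-1}T_k^{-2}\le\theta_{ki}<1 .
\end{equation}

\itm{Step 3. The subspaces.} Divide the coordinates of $l^p$ into pairs. There is
one {\it clock pair} for each $(k,i)$, and one {\it working pair} for each $(k,l)$
with $1\le l\le b(k)$. For $y\in Y$ and a $p$-summable family $c=(c_{ki})$, let
$\Lambda(y,c)\in B$ have $B_0$-component $y$, clock pairs
$(c_{ki},\theta_{ki}c_{ki})$, and working pairs $(a_k+d_{kl},\,a_k-d_{kl})$, where
$$a_k=\tau_k^2\sum_i\pi_{ki}c_{ki},\qquad d_{kl}=\chi_k(A_ky)_l .$$
The linear operator $\Lambda$ is bounded and bounded below, so its range $M_1$ is
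closed. Let $R$ be the isometric involution of $B$ which fixes $B_0$, changes the
sign of the second entry of each clock pair, and interchanges the entries of each
working pair. Put $M_2=RM_1$. Then $\Pi_{M_2}=R\Pi_{M_1}R$. Define
$$x(0)=\Lambda(w_*,c(0)),\quad c_{ki}(0)=e^{-k},\qquad x(n+1)=\Pi_{M_1}Rx(n).$$
With $x_0=x(0)$, the sequence in the theorem is $x_n=x(2n)$. We write $y(n)$,
$c_{ki}(n)$, $a_k(n)$, $d_{kl}(n)$ for the quantities belonging to $x(n)\in M_1$.

We have $\|x(0)-w_*\|\le Ce^{-k_*}$. By 2.c the norms $\|x(n)\|$ are nonincreasing,
hence at most $3$, and
\begin{equation}\label{diss}
\sum_nV(Rx(n),x(n+1))\le C .
\end{equation}
By 2.b,
\begin{equation}\label{euler}
\la Jx(n+1),\xi\ra=\la Jx(n),R\xi\ra\qquad\forall\xi\in M_1 .
\end{equation}

\itm{Step 4. Motion of the clocks.} Fix $(k,i)$. Write $c(n),\theta,\lambda$ for
$c_{ki}(n),\theta_{ki},\lambda_{ki}$ in this step, and put
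$\varrho=e^{-(p-1)\lambda}$. In (\ref{euler}) take the vector $\xi$ with $y=0$,
$c_{ki}=1$ and all other clock variables zero. We get
$$(1+\theta^p)\varphi(c(n+1))+E_{n+1}=(1-\theta^p)\varphi(c(n))+E_n,$$
where
$$E_n=\tau_k^2\pi_{ki}\sum_l
\big[\varphi(a_k(n)+d_{kl}(n))+\varphi(a_k(n)-d_{kl}(n))\big].$$
Since $\|x(n)\|\le3$, we have $|a_k(n)|+|d_{kl}(n)|\le C\tau_k^2$, and so
$|E_n|\le Ck\tau_k^{2p}$. The numbers $s_n=(1+\theta^p)\varphi(c(n))+E_n$ satisfy
$s_{n+1}=\varrho s_n+(1-\varrho)E_n$. Therefore $|s_n-\varrho^ns_0|\le\sup|E_n|$,
and
$$|\varphi(c(n))-\varphi(e^{-k}e^{-\lambda n})|\le Ck\tau_k^{2p}.$$
On bounded sets $\varphi^{-1}$ is H\"older continuous with exponent
$\min\{1,1/(p-1)\}\ge1/p$. Thus
\begin{equation}\label{clock}
|c_{ki}(n)-e^{-k}e^{-\lambda_{ki}n}|\le Ck\tau_k^2\qquad\forall n\ge0 .
\end{equation}
It follows that $a_k(n)=\tau_k^2(e^{-k}f_k(n)+O(k\tau_k^2))$. Since
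$ke^k\tau_k\to0$, we obtain from (\ref{profile}) and (\ref{sizes})
\begin{equation}\label{window}
a_k(n)\asymp\bar a_k\frac{f_k(n)}{f_k(0)},\qquad|d_{kl}(n)|\le\frac{a_k(n)}2,
\qquad0\le n\le T_k^+ .
\end{equation}

\itm{Step 5. Almost conserved quantities.} For $z\in Y$ take $\xi=\Lambda(z,0)$ in
(\ref{euler}). This gives
\begin{equation}\label{force}
\la Jx(n+1)-Jx(n),z\ra=-\sum_j\big(G_j(n+1)+G_j(n)\big),
\end{equation}
where
$$G_j(n)=\chi_j\sum_l(A_jz)_l
\big[\varphi(a_j(n)+d_{jl}(n))-\varphi(a_j(n)-d_{jl}(n))\big].$$
As $A_jg_0=0$ for all $j$, we have $\la Jx(n),g_0\ra=\la Jw_*,g_0\ra$ for all $n$.
The mean value theorem, with (\ref{A}), (\ref{profile}), (\ref{param}) and
(\ref{window}), gives
\begin{equation}\label{G}
|G_j(n)|\le C\,\frac{je^{j/2}}{T_j}\min\Big\{1,\frac{T_j^2}{n^2}\Big\}\|z\|,
\qquad n\le T_j^+ .
\end{equation}

Put $n_{k_*}=0$. For $k>k_*$ let $n_k$ be the least even integer not smaller than
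$e^kT_k$. If $j>k$, then $n_k\le T_j$ and $n_k/T_j\le Ce^{-j}$. Hence
\begin{equation}\label{future}
\sum_{j>k}\ \sum_{n\le n_k}|G_j(n)|\le C\sum_{j>k}je^{-j/2}\|z\|
\le Cke^{-k/2}\|z\| .
\end{equation}
Let $j<k$ be not old for $k$. We have $\log T_j^+=(1+1/(20p\mu))j^2$, so
(\ref{local}) shows that $n_k\le T_j^+$. Therefore (\ref{G}) applies, and
\begin{equation}\label{past}
\sum_{n_{k-1}\le n\le n_k}|G_j(n)|\le Cje^{j/2}\frac{T_j}{n_{k-1}}\|z\|
\le Cje^{j/2-k}\|z\| .
\end{equation}
If $z\in K_k$, then $G_j=0$ for $j=k$ and for all old $j$. Summing (\ref{force})
and using (\ref{future}) and (\ref{past}), we obtain
\begin{equation}\label{cons1}
|\la Jx(n')-Jx(n),z\ra|\le Cke^{-k/2}\|z\|,\qquad z\in K_k,\quad
n,n'\in[n_{k-1},n_k].
\end{equation}
If $z\in\ker S_{b(k)+1}$, then $G_j=0$ for all $j\le k$. The functionals $Jx(0)$ and
$Jw_*$ agree on $Y$, so (\ref{future}) gives
\begin{equation}\label{cons2}
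|\la Jx(n_k)-Jw_*,z\ra|\le Cke^{-k/2}\|z\|,\qquad z\in\ker S_{b(k)+1}.
\end{equation}

\itm{Step 6. Approach to $K_k$.} By (\ref{diss}) there is an integer
$n\in[T_k/2,T_k-1]\subset[n_{k-1},n_k]$ such that
\begin{equation}\label{good}
V(Rx(n),x(n+1))\le C/T_k,\qquad\|Rx(n)-x(n+1)\|\le CT_k^{-1/q}.
\end{equation}
Consider the working pair $(k,l)$ of $Rx(n)$ and of $x(n+1)$. By (\ref{window}), all
four entries are $\asymp\bar a_k$. The differences of corresponding entries are
$$a_k(n+1)-a_k(n)\pm(d_{kl}(n)+d_{kl}(n+1)).$$
By Taylor's formula this pair contributes to $V$ at least
$C^{-1}\bar a_k^{\,p-2}(d_{kl}(n)+d_{kl}(n+1))^2$. From (\ref{param}) and
(\ref{good}) we get $|A_k(y(n)+y(n+1))|\le Ce^{-k/4}$. Also
$\|y(n)-y(n+1)\|\le CT_k^{-1/q}$. By (\ref{A}) there is $z\in K_k$ with
\begin{equation}\label{z}
\|y(n)-z\|\le Cke^{-k/4}.
\end{equation}

The $l^p$-component of $x(n)$ is also small. By (\ref{good}), both
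$|c_{ji}(n)-c_{ji}(n+1)|$ and $\theta_{ji}|c_{ji}(n)+c_{ji}(n+1)|$ are at most
$CT_k^{-1/q}$. If $j^2\le k^2/(4q)$, then (\ref{sizes}) gives
$$|c_{ji}(n)|\le CT_j^2T_k^{-1/q}\le Ce^{-k^2/(2q)}.$$
For the other $j$ we use the bound $|c_{ji}(n)|\le Ce^{-j}$ from (\ref{clock}).
Together these give $\sum_{j,i}|c_{ji}(n)|\le Ce^{-\gamma k}$, and hence
$\sum_jj|a_j(n)|\le Ce^{-\gamma k}$. For old $j$ we have $A_jz=0$, so
$|d_{jl}(n)|\le C\chi_j\|y(n)-z\|$. All other $j$ exceed $k/2$, and for them
$|d_{jl}(n)|\le C\chi_j$. By (\ref{sizes}) and (\ref{z}),
$\sum_{j,l}|d_{jl}(n)|\le Ce^{-\gamma k}$. We conclude that
$\|x(n)-z\|\le Ce^{-\gamma k}$.

Now use 2.d, the inequality $\|x(n_k)\|\le\|x(n)\|$ and (\ref{cons1}):
$$V(x(n_k),z)\le V(x(n),z)+|\la Jx(n_k)-Jx(n),z\ra|\le Ce^{-\gamma k}.$$
By (\ref{power}),
\begin{equation}\label{end}
\dist(x(n_k),K_k)\le Ce^{-\gamma k}.
\end{equation}

\itm{Step 7. Conclusion.} Put $v_k=x(n_k)$ and $\varepsilon_k=Ce^{-\gamma k}$, with
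suitable constants independent of $b_*$. These numbers are tolerances, since
$\omega$ is a power and $L_{b(k)+1}\le(k+1)^\nu$. The initial condition of
Lemma \ref{guide} and condition (a) were checked in Steps 3 and 5. Conditions (b),
(c), (d) follow from (\ref{end}), (\ref{cons1}), (\ref{cons2}), respectively. The
$n_k$ are even, so the $v_k$ form a subsequence of $x_n$. For large $b_*$,
Lemma \ref{guide} proves the theorem. \epf

\section{The Spaces $l^p$, $L^p$, $W^p_m$. The Alternating Algorithm}

For a closed subspace $M$ one has $J\Pi_M=(I-P_{M^\perp})J$ (see \cite{bm}).
Indeed, $Jx-J\hat x\in M^\perp$ by 2.b, and $\hat x$ annihilates $M^\perp$. These
two facts characterize the best approximation of $Jx$ in $M^\perp$. So, for
subspaces $\Omega_i=M_i$, the functionals $\psi_n=Jx_n$ obey the alternating
algorithm in $B^*$:
\begin{equation}\label{alt}
\psi_{n+1}=(I-P_{M_1^\perp})\cdots(I-P_{M_m^\perp})\psi_n .
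\end{equation}
This recursion does not involve the gauge. If we replace the gauge exponent $p$ by
$s$ and keep $\psi_0$, then $x_n$ is multiplied by $\|x_n\|^{(p-s)/(s-1)}$. The
norms $\|x_n\|$ converge. Hence, for subspaces, neither weak nor norm convergence
depends on the gauge exponent.

We consider $W^p_m$ on a nonempty open set $G\subset\R^d$, with the norm
$(\sum_{|\alpha|\le m}\|D^\alpha u\|_p^p)^{1/p}$.

\begin{thm}\label{classical}
Let $1<p<\infty$, $p\ne2$. The following assertions hold for every gauge exponent.

1) In $l^p$ the method (\ref{method}) always converges weakly, but there are two
closed subspaces and an initial point for which it does not converge in norm.

2) In $L^p(0,1)$ and in $W^p_m(G)$ there are two closed subspaces and an initial
point for which the method (\ref{method}) does not converge weakly.

3) There are closed subspaces $N_1,N_2$ of $l^p$ and $\psi\in l^p$ such that
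$((I-P_{N_1})(I-P_{N_2}))^n\psi$ does not converge in norm. In $L^p(0,1)$ the
subspaces and $\psi$ can be chosen so that this sequence does not converge weakly.
\end{thm}

\pf In the counterexamples we may take the gauge exponent $p$.

1) The space $l^p$ is asymptotically isotropic by Remark \ref{weaker}, so
Theorem \ref{main} gives weak convergence. Write $l^p=l^p\oplus_pl^p$, and let
$g_0,g_1,\dots$ be the unit vectors of the first summand. Apply
Theorem \ref{linear} to $w_b=g_b$ with $\eta=1/4$. The resulting sequence is not a
Cauchy sequence.

2) We treat $L^p$ as the case $m=0$. Take two disjoint balls in $G$. Let $B_0$
consist of the functions which vanish outside the first ball. It is isometric to a
subspace of an $L^p$ space, so it is of power type. Smooth functions with disjoint
supports in the second ball span a copy of $l^p$. Thus our space contains
$B_0\oplus_pl^p$ isometrically. For points and sets lying in a closed subspace,
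generalized projections are the same in the subspace and in the whole space. By
Lemma \ref{fail} and Theorem \ref{linear}, it is enough to show that $B_0$ is not
asymptotically isotropic.

Choose a smooth $z\in B_0$ with $D_1^mz=1$ on a smaller ball $U$. Let $g_n$ be
normalized smooth functions with disjoint supports in $U$. They are weakly null,
and $\|z+tg_n\|^p-\|z\|^p\to t^p$ for $t>0$. Let
$g'_n(s)=n^{-m}\zeta(s)\sin ns_1$, where $\zeta$ is smooth, supported in $U$ and
normalized so that $\|g'_n\|\to1$. This sequence is also weakly null. All its
derivatives of order at most $m$, except $D_1^m$, tend uniformly to zero. Hence
$$\|z+tg'_n\|^p-\|z\|^p\to\frac1{2\pi}\int_U\int_0^{2\pi}
\big(|1+t\zeta(s)\sin\theta|^p-1\big)\,d\theta\,ds .$$
As $t\to0$ this limit is asymptotic to a positive multiple of $t^2$. It therefore
differs from $t^p$ for small $t$.

3) By (\ref{alt}) it suffices to produce, for each $p\ne2$, sequences $Jx_n$ with
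the stated behaviour in $l^{p'}$ and $L^{p'}$. For $l^{p'}$ use 1), since $J$ is a
homeomorphism. For $L^{p'}$ we use Opial's example \cite{op}. Let $g$ be
$1$-periodic, equal to $2$ on $(0,1/3)$ and to $-1$ on $(1/3,1)$. The mean of $g$
is zero, while the mean of $|g|^{p-2}g$ is $(2^{p-1}-2)/3\ne0$. In
$B_0=L^p(0,1/2)$ put $w_b(s)=g_b(s)=(-1)^bc\,g(2bs)$, where $c>0$ is the normalizing
constant. Let $g_0\in B_0$ be a unit vector with integral zero. Along even and odd
$b$, the functions $Jw_b$ converge weakly to opposite nonzero constants on
$(0,1/2)$. So $w_b$ is admissible with $\sigma=0$. Apply Theorem \ref{linear}, with a
copy of $l^p$ supported in $(1/2,1)$. By the uniform continuity of $J$, for small
$\eta$ the sequence $Jx_n$ has two distinct weak cluster points. \epf

Assertion 3) disproves Stiles' conjecture. It also shows that the closedness of
the sum cannot be omitted from the theorems of \cite{deu,pin}. In terms of power
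types the examples are the best possible.

\begin{co}
Let $1<r\le2\le q<\infty$. The method (\ref{method}) converges for all finite
families of closed subspaces and all initial points, in all spaces of power type
$(q,r)$, if and only if $q=r=2$. Convergence may be understood here either weakly
or in norm.
\end{co}

\pf If $q>2$, apply Theorem \ref{classical} to $L^q$. If $r<2$, apply it to $L^r$.

For $q=r=2$ we use a standard summation argument (cf.\ \cite{jon}), with gauge
exponent $2$. Let $d_n$ be the sum of the lengths of the $m$ displacements leading
from $x_{n-1}$ to $x_n$. Then $\dist(x_n,M_i)\le d_n$ for all $i$, and
$\sum d_n^2<\infty$ by 2.c and (\ref{power}). By 2.b and (\ref{power}),
$Jx_n-Jx_0$ is a sum of functionals, each annihilating some $M_i$, whose norms add
up to at most $C\sum_{k\le n}d_k\le C\sqrt n$. Hence
$$\big|\,\|x_n\|^2-\la Jx_0,x_n\ra\big|\le C\sqrt n\,d_n .$$
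Take a subsequence on which $\sqrt n\,d_n\to0$ and $x_n\to\xi\in\Omega_*$ weakly.
Along it $\|x_n\|^2\to\la Jx_0,\xi\ra$. But
$\la Jx_0,\xi\ra=\la Jx_n,\xi\ra\le\|x_n\|\|\xi\|$, so $\lim\|x_n\|\le\|\xi\|$.
By uniform convexity the subsequence converges to $\xi$ in norm. Since $V(x_n,\xi)$
is nonincreasing, so does the whole sequence. \epf

We note finally that the criterion of Theorem \ref{main} applies to each individual
space. For subspaces we have settled the classical spaces and the scale of power
types, but we do not give such a criterion.

\end{document}
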